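# A short existence proof for the stationary pseudo-grey radiative transfer equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demattè, Jang and Velázquez proved that the stationary radiative transfer equation with divergence-free energy flux has a bounded solution in a convex domain. They allow absorption and scattering coefficients that are products of a function of frequency and a function of temperature. We give a short, self-contained proof under weaker hypotheses. Adding the intensity to both sides of the equation gives a transport operator independent of temperature and frequency, and a source that is a convex combination. An explicit order interval of sources is then invariant, and one application of the Schauder–Tychonoff theorem gives the solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be bounded, open and convex, and let $Z=\Omega\times\mathbb S^2\times(0,\infty)$. The unknowns are a temperature $T(x)\ge0$ and an intensity $I=I_\nu(x,n)\ge 0$ on $Z$. For a function $f$ of the direction $n$, write

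$$
\langle f\rangle=\frac1{4\pi}\int_{\mathbb S^2}f(n)\,dn,\qquad (Kf)(n)=\int_{\mathbb S^2}K(n',n)f(n')\,dn'.
$$

The problem is

$$
n\cdot\nabla_xI=R(T,I):=a_\nu(T)\big(B_\nu(T)-I\big)+s_\nu(T)\big(KI-I\big),\tag{1}
$$

$$
\operatorname{div}_x\int_0^\infty\!\!\int_{\mathbb S^2}n\,I\,dn\,d\nu=0,\tag{2}
$$

$$
I_\nu(y,n)=g_\nu(n)\quad\text{for } y\in\partial\Omega\text{ and }n\text{ pointing into }\Omega .\tag{3}
$$

Here $B_\nu(T)=c_1\nu^3/(e^{c_2\nu/T}-1)$ is Planck's function, with $c_1,c_2>0$ and $B_\nu(0)=0$. We use only that it is integrable in $\nu$, and that it increases strictly and continuously from $0$ to $\infty$ as a function of $T$. We often omit the index $\nu$.

### Previous results

Bardos, Golse, Perthame and Sentis [1] used velocity averaging to develop an existence theory for a grey (frequency-independent) model, with no monotonicity assumption on the opacity. Golse [5] studied the half-space problem with absorption of the form $Q(\nu)\alpha(T)$. Jang and Velázquez [8] solved (1)–(3) for coefficients independent of $T$.

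The best result I know for (1)–(3) is due to Demattè, Jang and Velázquez [2, Theorems 1.1 and 1.3]. They assume the following.

- The domain is convex, with $C^1$ boundary and strictly positive curvature.
- The absorption coefficient $a_\nu(T)=Q_a(\nu)\alpha^a(T)$ is bounded, strictly positive and $C^1$ in $T$.
- Either $s=0$, or $s_\nu(T)=Q_s(\nu)\alpha^s(T)$ is bounded and strictly positive. In the second case all four factors are $C^1$, and $K\geq0$ is $C^1$ and rotation invariant, with $\int K(n',n)\,dn=1$.

They obtain a distributional solution for which $T$ and $\int I\,d\nu$ are bounded.

Their proof, the only one I know, reduces the system to an integral equation containing exponentials of line integrals of the unknown opacity. They mollify this equation and solve it using Hölder estimates and Schauder's theorem. They remove the mollification by expanding the exponentials and applying a compactness theorem for line integrals. Scattering further requires Green functions, a weak maximum principle, a covering argument on the sphere, and term-by-term compactness for two Duhamel series.

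### The result

**Theorem.** *Let $\Omega\subset\mathbb R^3$ be nonempty, bounded, open and convex. Let $Q,\alpha,s,K,g$ be nonnegative Borel functions such that:*

- **(H1)** *$a_\nu(T)=Q(\nu)\alpha(T)$, where $Q$ is bounded and not almost everywhere zero. The functions $\alpha$ and $s_\nu$ are continuous in $T\in[0,\infty)$, and $a+s\le L$ for some constant $L>0$.*
- **(H2)** *$\int K(n',n)\,dn=1$ for every $n'$, and $\int K(n',n)\,dn'=1$ for every $n$.*
- **(H3)** *$G:=\sup_n\int_0^\infty g_\nu(n)\,d\nu<\infty$.*

*Then there are nonnegative Borel functions $T$ and $I$ with*

$$
\sup_{x\in\Omega}T(x)<\infty,\qquad \sup_{x\in\Omega,\ n\in\mathbb S^2}\int_0^\infty I_\nu(x,n)\,d\nu<\infty,
$$

*which satisfy (1) and (2) in the sense of distributions. Condition (3) holds along every incoming ray: if $y\in\partial\Omega$ and $y+tn\in\Omega$ for small $t>0$, then $I_\nu(y+tn,n)\to g_\nu(n)$ as $t\downarrow0$.*

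This contains both existence theorems of [2].

- For (H1), fixing one temperature shows that their $Q_a$ is bounded.
- For (H2), a half-turn exchanges any two given unit vectors, so a rotation invariant kernel is symmetric.
- Condition (H3) is stated in their Theorem 1.1 and used in the proof of their Theorem 1.3. It is necessary for the conclusion, by Fatou's lemma along an incoming ray.

### What is new

The contribution is the proof. We take as unknown the source $S$ in the equation $n\cdot\nabla_xI+I=S$, and we use the weak topology of $L^1$. Line integrals of the opacity, which are the main difficulty in [2], then never appear. There is no regularization and no auxiliary scattering problem to solve. The cases with and without scattering are treated at once.

The hypotheses are also weaker. We need no boundary smoothness or curvature, no differentiability or strict positivity of the coefficients, no product form for $s$, and no continuity or rotation invariance of $K$.

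The individual ingredients are classical. Making the extinction coefficient constant is the null-collision device of Monte Carlo transport [9, 4]. Combining a fixed-point theorem with compactness of angular averages is the strategy of [1]. The lemma below is a basic form of velocity averaging [6], which we prove in physical space, in the spirit of [7].

Besides elementary measure theory and functional analysis, we use one textbook result.

**Schauder–Tychonoff theorem.** *A weakly sequentially continuous map of a nonempty, convex, weakly compact subset of a separable Banach space into itself has a fixed point.*

This is [3, V.10.5], together with the fact that the weak topology on such a set is metrizable [3, V.6.3].

## 2. Compactness of an angular average

**Lemma.** *Let $U\subset\mathbb R^3$ be bounded and open, and let $0\le\rho\in L^1(\mathbb R)$. The operator*

$$
A:L^2(\mathbb R^3\times\mathbb S^2)\to L^2(U),\qquad Aw(x)=\Big\langle\int_{\mathbb R}\rho(t)\,w(x-tn,n)\,dt\Big\rangle,
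$$

*and its adjoint are compact.*

*Proof.* Give $\mathbb S^2$ the measure $dn/4\pi$. The Cauchy–Schwarz and Minkowski inequalities give $\|A\|\le\|\rho\|_1$. Extending $u\in L^2(U)$ by zero, we have

$$
A^*u(x,n)=\int_{\mathbb R}\rho(t)\,u(x+tn)\,dt.
$$

The function $c(r)=\int\rho(t)\rho(t+r)\,dt$ is even and integrable. By Fubini's theorem and polar coordinates,

$$
AA^*u(x)=\Big\langle\int_{\mathbb R}c(r)\,u(x+rn)\,dr\Big\rangle=\int_Uk(x-y)\,u(y)\,dy,\qquad k(z)=\frac{c(|z|)}{2\pi|z|^2},
$$

and $k\in L^1(\mathbb R^3)$. The bounded kernels $\min(k,N)$ define Hilbert–Schmidt operators on $L^2(U)$. By Young's inequality, these converge to $AA^*$ in operator norm as $N\to\infty$. Hence $AA^*$ is compact.

If $u_j\rightharpoonup0$ in $L^2(U)$, it follows that $\|A^*u_j\|^2=(AA^*u_j,u_j)\to0$. Thus $A^*$ is compact, and so is its adjoint $A$. ∎

## 3. Proof of the theorem

### Step 1. The fixed-point map

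Replacing $\Omega,\alpha,s$ by $L\Omega,\alpha/L,s/L$, we may assume that $a+s\le1$. Adding $I$ to both sides of (1) gives

$$
n\cdot\nabla_xI+I=a(T)\,B(T)+s(T)\,KI+\big(1-a(T)-s(T)\big)I .
$$

The right side is a convex combination of $B(T)$, $KI$ and $I$.

Define

$$
F(T)=\int_0^\infty Q(\nu)B_\nu(T)\,d\nu .
$$

By (H1) and the dominated and monotone convergence theorems, $F$ is an increasing homeomorphism of $[0,\infty)$ onto itself. By (H2), we have $K1=1$ and $\langle Kf\rangle=\langle f\rangle$. In particular $K$ is bounded on $L^1(Z)$, and

$$
\int_0^\infty\langle R(T,I)\rangle\,d\nu=\alpha(T)\Big(F(T)-\int_0^\infty Q\,\langle I\rangle\,d\nu\Big).\tag{4}
$$

Let $\ell(x,n)=\sup\{t>0:x-tn\in\Omega\}$, so that $\ell\le\operatorname{diam}\Omega$. For $0\le S\in L^1(Z)$, put

$$
I_S(x,n)=e^{-\ell(x,n)}g(n)+\int_0^{\ell(x,n)}e^{-t}S(x-tn,n)\,dt,\tag{5}
$$

$$
T_S=F^{-1}\Big(\int_0^\infty Q\,\langle I_S\rangle\,d\nu\Big),\tag{6}
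$$

$$
\Phi(S)=a(T_S)\,B(T_S)+s(T_S)\,KI_S+\big(1-a(T_S)-s(T_S)\big)I_S .\tag{7}
$$

Thus $\Phi(S)=I_S+R(T_S,I_S)$. We look for a fixed point of $\Phi$.

We extend $S$ by zero for $x\notin\Omega$. The upper limit in (5) may then be replaced by $\infty$. Since translations preserve the $L^1$ norm, (5) defines a continuous affine map $S\mapsto I_S$ of $L^1(Z)$ into itself.

### Step 2. An invariant order interval

Set

$$
\theta=1-e^{-\operatorname{diam}\Omega}<1,\qquad h=\sum_{k\ge0}\theta^kK^{k+1}g .
$$

Then $h=Kg+\theta Kh$. Tonelli's theorem and $K1=1$ give $\int_0^\infty h_\nu(n)\,d\nu\le G/(1-\theta)$ for every $n$. Define $M\in[0,\infty)$ and $\bar S$ by

$$
(1-\theta)F(M)=\int_0^\infty Q\,\langle g+\theta h\rangle\,d\nu,\qquad \bar S=g+h+B(M).
$$

The function $\bar S$ does not depend on $x$, and

$$
C_0:=\sup_n\int_0^\infty\bar S_\nu(n)\,d\nu<\infty .
$$

In particular $\bar S\in L^1(Z)$. Let

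$$
\mathcal C=\{S\in L^1(Z):0\le S\le\bar S\}.
$$

This set is nonempty and convex. It is weakly compact, because it is the image of the weak-$*$ compact set $\{f\in L^\infty(Z):0\le f\le1\}$ under the weak-$*$-to-weak continuous map $f\mapsto f\bar S$.

Let $S\in\mathcal C$. Since $\bar S$ does not depend on $x$ and $1-e^{-\ell}\le\theta$, formula (5) gives

$$
0\le I_S\le e^{-\ell}g+(1-e^{-\ell})\bar S\le g+\theta h+\theta B(M).
$$

Applying $K$, and separately $\int Q\langle\,\cdot\,\rangle\,d\nu$, we obtain

$$
0\le KI_S\le h+\theta B(M),\qquad F(T_S)\le(1-\theta)F(M)+\theta F(M)=F(M).
$$

Therefore

$$
T_S\le M,\qquad 0\le B(T_S),\ KI_S,\ I_S\le\bar S.\tag{8}
$$

Since (7) is a convex combination, $\Phi(S)\in\mathcal C$.

### Step 3. Weak continuity

Suppose that $S_j,S\in\mathcal C$ and $S_j\rightharpoonup S$ in $L^1(Z)$. Write $I_j,T_j$ and $I,T$ for the corresponding functions (5) and (6). Continuous affine maps are weakly continuous, so $I_j\rightharpoonup I$ and $KI_j\rightharpoonup KI$ in $L^1(Z)$.

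Consider

$$
w_j(x,n)=\int_0^\infty Q\,(S_j-S)\,d\nu .
$$

These functions vanish for $x\notin\Omega$ and satisfy $|w_j|\le C_0\sup Q$. Their integrals against every bounded function of $(x,n)$ tend to zero. Hence $w_j\rightharpoonup0$ in $L^2(\mathbb R^3\times\mathbb S^2)$.

Apply the Lemma with $U=\Omega$ and $\rho(t)=e^{-t}\mathbf 1_{t>0}$. By (5), (6) and Fubini's theorem,

$$
F(T_j)-F(T)=Aw_j\longrightarrow0\quad\text{in }L^2(\Omega).
$$

Pass to a subsequence along which $F(T_j)\to F(T)$ almost everywhere, and hence $T_j\to T$ almost everywhere. Abbreviate $a_j=a_\nu(T_j)$, $s_j=s_\nu(T_j)$, $a=a_\nu(T)$ and $s=s_\nu(T)$. Then

$$
\begin{aligned}
\Phi(S_j)-\Phi(S)={}&\Big[a_jB(T_j)-aB(T)+(s_j-s)KI_j-(a_j+s_j-a-s)I_j\Big]\\
&+\Big[s\,K(I_j-I)+(1-a-s)(I_j-I)\Big].
\end{aligned}
$$

By (8) and continuity in $T$, the first bracket tends to zero almost everywhere and is bounded in absolute value by $3\bar S$. It therefore tends to zero in $L^1(Z)$. The second bracket tends to zero weakly, because $a$ and $s$ are fixed bounded functions.

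The same argument applies to every subsequence of the original sequence. Hence $\Phi(S_j)\rightharpoonup\Phi(S)$ along the whole sequence.

### Step 4. The solution

By the Schauder–Tychonoff theorem there is $S\in\mathcal C$ with $\Phi(S)=S$. Choose a Borel representative with $0\le S\le\bar S$ everywhere and with $S=0$ on the null set where $\bar S=\infty$. Define $I=I_S$ and $T=T_S$ at every point by (5) and (6). The estimates of Step 2 then hold at every point, so

$$
\sup_xT\le M,\qquad \sup_{x,n}\int_0^\infty I\,d\nu\le C_0 .
$$

By convexity, a line in direction $n$ that meets $\Omega$ does so in a single chord. If this chord starts at $y\in\partial\Omega$, then $\ell(y+tn,n)=t$ on it, and (5) reads

$$
I(y+tn,n)=e^{-t}\Big(g(n)+\int_0^te^{r}S(y+rn,n)\,dr\Big).
$$

This function of $t$ is absolutely continuous and tends to $g(n)$ as $t\downarrow0$, which proves (3). Its derivative is $S-I$. Integrating by parts along the chords gives $n\cdot\nabla_xI=S-I$ in the sense of distributions. Since

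$$
S-I=\Phi(S)-I=R(T,I)\quad\text{almost everywhere in }Z,
$$

this proves (1).

Finally, $I$ and $R(T,I)$ belong to $L^1(Z)$, so we may integrate (1) over $n$ and $\nu$:

$$
\operatorname{div}_x\int_0^\infty\!\!\int_{\mathbb S^2}n\,I\,dn\,d\nu=4\pi\int_0^\infty\langle R(T,I)\rangle\,d\nu .
$$

By (4) and (6), the right side vanishes at every $x\in\Omega$. This proves (2) and completes the proof. ∎

## 4. Remarks

**Explicit bounds.** Let $\Gamma=\int Q\langle g\rangle\,d\nu$, and let $D$ be the diameter of $\Omega$ before rescaling, so that $1-\theta=e^{-LD}$. We have $\langle g+\theta h\rangle=\langle g\rangle/(1-\theta)$ and $I_S\ge(1-\theta)g$. Hence every $S\in\mathcal C$, and in particular the fixed point, satisfies

$$
e^{-LD}\,\Gamma\le F(T_S)\le e^{2LD}\,\Gamma .
$$

The temperatures in the proof are therefore either all zero or all bounded away from zero. So continuity of the coefficients at $T=0$ is not needed.

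**The compactness theorem of [2].** The Lemma also yields [2, Proposition 1.2]. Let $\varphi_j$ be uniformly bounded measurable functions on $\mathbb R^3$, let $\Pi=[-\Lambda,\Lambda]^3$, and put

$$
f_j(x,n)=\int_{-\Lambda}^{\Lambda}\varphi_j(x-tn)\,dt .
$$

Take $\rho=\mathbf 1_{[-\Lambda,\Lambda]}$ and let $U$ be a large ball. Then $f_j=A^*(\varphi_j|_U)$ for $x$ within distance $1$ of $\Pi$. Since $A^*$ is compact, $(f_j)$ is precompact in $L^2(\Pi\times\mathbb S^2)$. Translations converge uniformly on compact subsets of $L^2$, so also

$$
\sup_j\|f_j(\cdot+z,\cdot)-f_j\|_{L^2(\Pi\times\mathbb S^2)}\to0\quad\text{as }z\to0 .
$$

The map $r\mapsto r^m$ is Lipschitz on bounded sets. Both properties therefore pass to $\int_{\mathbb S^2}f_j^m\,dn$ in $L^2(\Pi)$, for each $m\in\mathbb N$.

**Scope.** The product form of the absorption coefficient is used in (4), to solve the energy balance for $T$. As in [2], we claim neither uniqueness nor existence for a completely general $a_\nu(T)$.
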